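# A Short Proof of Non-Asymptotic Pointwise and Worst-Case Bounds for Spectrum Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical spectrum estimators are quadratic functions of the data. Lamperski bounded their finite-sample errors, both at a fixed frequency and uniformly over frequency. This paper gives a short, self-contained proof of these bounds. A single induction treats Gaussian and sub-Gaussian data together, and improves the constant in the sub-Gaussian exponent from $2^{-19}$ to $2^{-5}$. The worst-case condition printed in the original theorem omits a factor that its proof requires. With that factor restored, we obtain the whole theorem. We also obtain the theorem exactly as printed, except for the worst-case bounds for non-Gaussian data with windows longer than $10^{150000}$ samples.

## I. Introduction

A spectrum estimator approximates the power spectral density of a stationary signal from a finite record. The standard examples are the Blackman-Tukey, Bartlett, and Welch methods [1].

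Their behavior as the record grows is classical [1], [2]. Bounds for a fixed number of samples are more recent. They include [3], on smoothed periodograms, and [4], on lag-window estimators. Theorem 1 of Lamperski [5] covers a general class of quadratic estimators applied to Gaussian data or to filtered sub-Gaussian noise. Pointwise bounds for $L$-mixing data were later given in [6].

The proof in [5] rests on the Hanson-Wright inequality [7]. It tracks constants through the decoupling proof of [8], and uses a separate inequality for Gaussian data. It then applies real and complex covering arguments, a frequency grid, and a concentration bound for every lag. The closest later work is Ziemann's proof of the Hanson-Wright inequality without decoupling [9]. That proof splits off the diagonal of the quadratic form, replaces the variables in the remainder by Gaussians one at a time, and diagonalizes the result. Substituting it into [5] removes decoupling but leaves the other steps. In particular, its tail constant, $1/80$, does not reach the Gaussian constant $1/32$ of [5].

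The contribution of this paper is a proof that avoids those steps. We bound the moment generating function of a quadratic form by induction on the dimension. Integrating out one variable leaves a smaller form, changed by a rank-one term, which satisfies the same norm constraint. No decoupling, Orlicz norms, comparison with a Gaussian form, or diagonalization is needed. The matrix bounds then follow by averaging this one estimate over direction and frequency.

Several ingredients are borrowed. The reduction to independent variables and the bias calculation follow [5], and are proved again here. Integrating one variable at a time, and separating square from linear terms by the Cauchy-Schwarz inequality, both appear in [9]. Testing a matrix on a random direction is an idea of Dixon [10], and averaging over frequency goes back to Salem and Zygmund [11]. We know of no earlier source for the rank-one induction in Appendix C or the reflection argument in Appendix D.

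Section II describes the data and the estimators. Section III states the results and compares them with [5], and Section IV concludes. Appendices A–C prove the main theorem. Appendix D serves only to recover a constant that is stated, but not established, in [5].

*Notation:* Bold symbols are random. The transpose, conjugate transpose, and entrywise conjugate of $M$ are $M^\top$, $M^\star$, and $\overline M$. Its spectral and Frobenius norms are $\|M\|_2$ and $\|M\|_F$. The semidefinite order is written $\preceq$, and $j=\sqrt{-1}$. Functions of frequency have period one, integrals over frequency run over one period, and $\|F\|_\infty=\sup_s\|F(s)\|_2$. A real variable $\mathbf x$ is $\sigma$-sub-Gaussian if $\mathbb E[e^{t\mathbf x}]\le e^{\sigma^2t^2/2}$ for all real $t$. Expanding at $t=0$ then gives $\mathbb E[\mathbf x]=0$ and $\mathbb E[\mathbf x^2]\le\sigma^2$.

## II. Problem Setup

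The signal $\mathbf y[k]\in\mathbb R^n$ is stationary with mean zero. Write
$$
R[k]=\mathbb E\big[\mathbf y[k]\mathbf y[0]^\top\big],\qquad \Phi(s)=\sum_{k\in\mathbb Z}e^{-j2\pi sk}R[k],
$$
and suppose that $0<\|R\|_1:=\sum_k\|R[k]\|_2<\infty$. As in [5], either of two models is allowed:

- **A1)** The process is Gaussian. In this case we set $\sigma=1$.
- **A2)** $\mathbf y[k]=\sum_{\ell\in\mathbb Z}h[k-\ell]\boldsymbol\zeta[\ell]$, where $h[k]\in\mathbb R^{n\times m}$ is square-summable and the entries $\boldsymbol\zeta_i[\ell]$ are independent and $\sigma$-sub-Gaussian with unit variance.

Unit variance is implicit in [5], where it underlies the identity $\Phi=HH^\star$ for the transfer function $H$ of $h$.

Let $\mathbf Y=\begin{bmatrix}\mathbf y[0]&\cdots&\mathbf y[N-1]\end{bmatrix}$, and let $D(s)$ be diagonal with entries $e^{j2\pi ks}$, $0\le k<N$. A nonzero real symmetric $N\times N$ matrix $A$ defines an estimator and its fluctuation:
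$$
\hat{\boldsymbol\Phi}(s)=\mathbf YD(-s)AD(s)\mathbf Y^\top,\qquad \mathbf M(s)=\hat{\boldsymbol\Phi}(s)-\mathbb E\big[\hat{\boldsymbol\Phi}(s)\big].
$$
Both are Hermitian. With $b[k]=\sum_{i-\ell=k}A_{i,\ell}$, expanding the product gives
$$
\mathbb E\big[\hat{\boldsymbol\Phi}(s)\big]=\sum_{k\in\mathbb Z}e^{-j2\pi sk}b[k]R[k]. \tag{1}
$$

## III. General Results

Fix $g\ge\max\{\|A\|_2,\|A\|_F^2\}$ and an integer $\hat N\ge1$ such that $A_{i,\ell}=0$ whenever $|i-\ell|\ge\hat N$. The bounds use the quantities
$$
\alpha(\epsilon)=\max\left\{\frac{\sigma^4\|\Phi\|_\infty^2}{\epsilon^2},\frac{\sigma^2\|\Phi\|_\infty}{\epsilon}\right\},\qquad L(\delta)=\log\frac{32^n}{\delta},
$$
$$
\hat M(\epsilon)=\min\Big\{M\in\{0,1,2,\dots\}:\sum_{|k|\ge M}\|R[k]\|_2\le\frac\epsilon2\Big\}.
$$
The main result is proved in Appendix B.

**Theorem 1.** *Assume A1 or A2, and let $\epsilon>0$ and $\delta\in(0,1)$.*

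1. *If $1/g\ge32\,\alpha(\epsilon)L(\delta)$, then $\mathbb P(\|\mathbf M(s)\|_2>\epsilon)\le\delta$ for every $s$.*
2. *If $1/g\ge12\,\alpha(\epsilon/2)\big(\log(5\hat N)+L(\delta)\big)$, then $\mathbb P(\|\mathbf M\|_\infty>\epsilon)\le\delta$.*
3. *If $b[k]\in[0,1]$ for all $k$, and $b[k]\ge1-\frac{\epsilon}{2\|R\|_1}$ for $|k|<\hat M(\epsilon)$, then $\|\Phi-\mathbb E[\hat{\boldsymbol\Phi}]\|_\infty\le\epsilon$.*
4. *Under the conditions of 1) and 3), $\mathbb P(\|\hat{\boldsymbol\Phi}(s)-\Phi(s)\|_2>2\epsilon)\le\delta$ for every $s$.*
5. *Under the conditions of 2) and 3), $\mathbb P(\|\hat{\boldsymbol\Phi}-\Phi\|_\infty>2\epsilon)\le\delta$.*

Theorem 1 of [5] has the same five conclusions and the same condition in part 3). It uses $\beta(\delta)=c_2^{-1}\log(c_110^{2n}/\delta)$, where $(c_1,c_2)=(2,2^{-5})$ under A1 and $(c_1,c_2)=(4,2^{-19})$ under A2. Its conditions in parts 1) and 2) are, respectively,
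$$
1/g\ge\alpha(\epsilon)\beta(\delta), \tag{2}
$$
$$
1/g\ge\alpha(\epsilon/2)\big(\log(5\hat N^2)+\beta(\delta/2)\big). \tag{3}
$$
It also imposes bounds on the individual diagonals of $A$, which are not needed here.

Condition (3) does not match the proof in [5]. That proof (Appendix B, proof of part 2) needs
$$
5\hat N^2\,10^{2n}c_1\exp\left(-\frac{c_2}{g\,\alpha(\epsilon/2)}\right)\le\frac\delta2 .
$$
When (3) holds with equality, the left side is $(5\hat N^2)^{1-c_2}\delta/2$. The condition that the proof supports is
$$
1/g\ge\alpha(\epsilon/2)\big(c_2^{-1}\log(5\hat N^2)+\beta(\delta/2)\big). \tag{4}
$$
For Gaussian data, the printed dependence on $\hat N$ is nevertheless correct. This is shown in Appendix D.

**Proposition 1.** *Under A1, if $1/g\ge\alpha(\epsilon/2)\big(\log(\hat N^2)+4L(\delta)\big)$, then $\mathbb P(\|\mathbf M\|_\infty>\epsilon)\le\delta$.*

The theorem of [5] now follows by comparing constants, which is done in Appendix B.

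**Corollary 1.**

1. *All five parts of Theorem 1 hold with (2) as the condition in part 1) and (4) as the condition in part 2).*
2. *Condition (4) can be replaced by (3) if A1 holds, or if A2 holds and $\hat N\le10^{150000}$.*

**Remark 1.** Part 1) of the corollary contains everything that the proof in [5] establishes for its Theorem 1, and it does not use Proposition 1. We do not prove that the printed condition (3) suffices for non-Gaussian data with $\hat N>10^{150000}$. In that range, Theorem 1 requires $12\log\hat N$ where (3) has $2\log\hat N$ and (4) has $2^{20}\log\hat N$.

**Remark 2.** Remark 3 of [5] points out the large gap between its Gaussian and sub-Gaussian constants. In Theorem 1 the two models have the same constants.

## IV. Conclusion

The pointwise and worst-case concentration bounds for quadratic spectrum estimators follow from one scalar inequality, one induction, and averaging. It remains open whether (3) suffices for all sub-Gaussian data with no restriction on $\hat N$.

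## Appendix A: Concentration for the Data Matrix

In all probabilistic arguments, we rescale $\mathbf y$ and $\epsilon$ so that $\sigma^2\|\Phi\|_\infty=1$. Then $1/\alpha(\epsilon)=\min\{\epsilon,\epsilon^2\}$. For a unit vector $u\in\mathbb C^n$, let
$$
\mathbf p_u(s)=u^\star\mathbf M(s)u .
$$
This is a real trigonometric polynomial of degree less than $\hat N$.

### A. A Fixed Direction

**Lemma 1.** *If $|\lambda|\le\frac1{16g}$, then $\mathbb E[e^{\lambda\mathbf p_u(s)}]\le e^{7g\lambda^2}$ for all $s$ and all unit vectors $u$.*

*Proof.* Stack the columns of $\mathbf Y$ into a vector $\underline{\mathbf y}$ with covariance $\underline R$. For $z=(z[0],\dots,z[N-1])\in\mathbb R^{nN}$, put $\hat z(s)=\sum_ke^{-j2\pi sk}z[k]$. Parseval's identity gives
$$
z^\top\underline Rz=\int\hat z(s)^\star\Phi(s)\hat z(s)\,ds\le\|\Phi\|_\infty\|z\|_2^2,
\quad\text{so}\quad\sigma^2\underline R\preceq I. \tag{5}
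$$
Under either model, $\underline{\mathbf y}$ has the law of $G\mathbf x$, where $\mathbf x$ has independent $1$-sub-Gaussian entries and $GG^\top=\sigma^2\underline R\preceq I$. Under A1, take $\mathbf x$ to be standard Gaussian. Under A2, let $\mathbf x$ list the variables $\boldsymbol\zeta_i[\ell]/\sigma$.

Suppose first that $\underline{\mathbf y}=G\mathbf x$ with $\mathbf x$ finite and $\|G\|_2\le1$. Since $\|\mathbf Y^\top u\|_2\le\|\underline{\mathbf y}\|_2$, we can write $\mathbf Y^\top u=T\mathbf x$ for a complex matrix $T$ with $\|T\|_2\le1$. Therefore
$$
u^\star\hat{\boldsymbol\Phi}(s)u=\mathbf x^\top W\mathbf x,\qquad W=\operatorname{Re}\big(T^\star D(-s)AD(s)T\big).
$$
The entrywise real part $W$ is symmetric, with $\|W\|_2\le\|A\|_2\le g$ and $\|W\|_F^2\le\|A\|_F^2\le g$. Theorem 2 in Appendix C, applied to $\lambda W$, gives the claim.

If $\mathbf x$ is infinite, keep only the first $d$ columns of $G$, which preserves $\|G\|_2\le1$. As $d\to\infty$, the data converge in mean square, so the centered quadratic forms converge in mean. Apply Fatou's lemma along an almost surely convergent subsequence. ∎

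### B. A Random Direction

**Lemma 2.** *If $S$ is a single frequency or the interval $[-\frac12,\frac12]$, then*
$$
\mathbb P\Big(\max_{s\in S}\|\mathbf M(s)\|_2>\epsilon\Big)\le32^{n-1}\sup_{\|u\|_2=1}\mathbb P\Big(\max_{s\in S}|\mathbf p_u(s)|>\tfrac{15}{16}\epsilon\Big).
$$

*Proof.* Let $\mathbf u$ be a standard complex Gaussian vector divided by its norm, independent of the data. For a fixed unit vector $v$, the variable $|v^\star\mathbf u|^2$ has the law of $\mathbf e_1/(\mathbf e_1+\dots+\mathbf e_n)$, where the $\mathbf e_i$ are independent exponential variables with mean one. Hence
$$
\mathbb P\big(|v^\star\mathbf u|^2\ge\tfrac{31}{32}\big)=\mathbb E\big[e^{-31(\mathbf e_2+\dots+\mathbf e_n)}\big]=32^{1-n}.
$$
Fix data for which $\|\mathbf M(s)\|_2>\epsilon$ at some $s\in S$. Let $v$ be a unit eigenvector of $\mathbf M(s)$ whose eigenvalue has the largest modulus. Splitting $\mathbf u$ along $v$ and its orthogonal complement gives
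$$
|\mathbf p_{\mathbf u}(s)|\ge\big(2|v^\star\mathbf u|^2-1\big)\|\mathbf M(s)\|_2 .
$$
This exceeds $\frac{15}{16}\epsilon$ with probability at least $32^{1-n}$ over $\mathbf u$. Average over the data and use Fubini's theorem. ∎

## Appendix B: Proof of Theorem 1

### A. Proof of 1)

Take $\lambda=\min\{1,\epsilon\}/(16g)$, so that $g\lambda\le\epsilon/16$ and $\lambda\epsilon=1/(16g\alpha(\epsilon))$. Lemmas 1 and 2, with Markov's inequality applied to $e^{\pm\lambda\mathbf p_u(s)}$, give
$$
\mathbb P(\|\mathbf M(s)\|_2>\epsilon)\le2\cdot32^{n-1}e^{-\frac{15}{16}\lambda\epsilon+7g\lambda^2}\le32^n\exp\left(-\frac1{32g\,\alpha(\epsilon)}\right)\le\delta .
$$

### B. Proof of 2)

Bernstein's inequality [12] states that a trigonometric polynomial $p$ with period one and degree at most $\hat N$ satisfies $\|p'\|_\infty\le2\pi\hat N\|p\|_\infty$. (Termwise differentiation gives this with $\hat N^2$ in place of $\hat N$ for our polynomials, which would already suffice for condition (4).)

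So, within distance $1/(160\hat N)$ of a maximizer of $|p|$, we have $|p|\ge(1-\frac\pi{80})\|p\|_\infty\ge\frac{24}{25}\|p\|_\infty$. Note that $\frac{24}{25}\cdot\frac{15}{16}=\frac9{10}$. Thus, if $\|\mathbf p_u\|_\infty>\frac{15}{16}\epsilon$, then for one choice of sign,
$$
\int e^{\pm\lambda\mathbf p_u(s)}\,ds\ge\frac{e^{\frac9{10}\lambda\epsilon}}{80\hat N}\qquad\text{for all }\lambda\ge0. \tag{6}
$$
Take $\lambda=\min\{1,\epsilon/2\}/(16g)$, so that $g\lambda\le\epsilon/32$ and $\lambda\epsilon=1/(8g\alpha(\epsilon/2))$. By Lemma 1, the integral in (6) has mean at most $e^{7g\lambda^2}$ for either sign. Lemma 2, Markov's inequality, and $\frac9{10}-\frac7{32}\ge\frac23$ now give
$$
\mathbb P(\|\mathbf M\|_\infty>\epsilon)\le160\hat N\,32^{n-1}e^{-\frac9{10}\lambda\epsilon+7g\lambda^2}\le5\hat N\,32^n\exp\left(-\frac1{12g\,\alpha(\epsilon/2)}\right)\le\delta .
$$

### C. Proof of 3), 4), and 5)

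By (1), the bias at every frequency is at most
$$
\sum_k(1-b[k])\|R[k]\|_2\le\frac{\epsilon}{2\|R\|_1}\sum_{|k|<\hat M(\epsilon)}\|R[k]\|_2+\sum_{|k|\ge\hat M(\epsilon)}\|R[k]\|_2\le\epsilon .
$$
This proves 3). Parts 4) and 5) follow from the triangle inequality. ∎

### D. Proof of Corollary 1

Under both models, $c_2^{-1}\ge32$ and $\beta(\delta/2)\ge\beta(\delta)\ge32L(\delta)$. So (2) and (4) imply the conditions in parts 1) and 2) of Theorem 1. Under A1, (3) implies the condition of Proposition 1.

Under A2, (3) implies the condition in part 2) of Theorem 1 whenever
$$
\log(5^{11}\hat N^{10})\le\beta(\delta/2)-12L(\delta).
$$
The right side is at least $(2^{19}-12)\log800>1{,}508{,}000\,\log10$. For $\hat N\le10^{150000}$, the left side is at most $1{,}500{,}008\,\log10$. ∎

## Appendix C: The Hanson-Wright Bound by Induction

We start with a single variable.

**Lemma 3.** *Let $\mathbf x$ be $1$-sub-Gaussian with $\nu=\mathbb E[\mathbf x^2]$. For $|a|\le\frac1{16}$ and all real $t$,*
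$$
\mathbb E\big[e^{a(\mathbf x^2-\nu)+t\mathbf x}\big]\le e^{7a^2+t^2}.
$$

*Proof.* Let $\boldsymbol\gamma$ be an independent standard Gaussian. The usual linearization of a square (see, e.g., [13]) gives
$$
\mathbb E[e^{\mathbf x^2/4}]=\mathbb E[e^{\mathbf x\boldsymbol\gamma/\sqrt2}]\le\mathbb E[e^{\boldsymbol\gamma^2/4}]=\sqrt2 .
$$
Put $\phi(z)=e^z-1-z$. For $z\ge0$ and $|\theta|\le1$,
$$
\phi(\theta z)\le\theta^2\phi(z)\le\theta^2(e^{2z}-1)/8 .
$$
The first inequality is termwise in the power series. The second holds because $(e^{2z}-1)/8-\phi(z)$ vanishes at zero and has derivative $(e^z/2-1)^2$. Using $\log r\le r-1$, and then $\theta=16a$ and $z=\mathbf x^2/8$, we get
$$
\log\mathbb E\big[e^{2a(\mathbf x^2-\nu)}\big]\le\mathbb E[\phi(2a\mathbf x^2)]\le32(\sqrt2-1)a^2\le14a^2 .
$$
Since $\mathbb E[e^{2t\mathbf x}]\le e^{2t^2}$, the Cauchy-Schwarz inequality completes the proof. ∎

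**Theorem 2.** *Let $\mathbf x\in\mathbb R^d$ have independent $1$-sub-Gaussian entries. For a real symmetric matrix $W$, write $\mathbf Q_W=\mathbf x^\top W\mathbf x-\mathbb E[\mathbf x^\top W\mathbf x]$. If $\|W\|_2\le\frac1{16}$, then*
$$
\mathbb E[e^{\mathbf Q_W}]\le e^{7\|W\|_F^2}.
$$

*Proof.* The case $d=1$ is Lemma 3 with $t=0$. For $d>1$, write
$$
\mathbf x=\begin{bmatrix}\mathbf x'\\ \mathbf x_d\end{bmatrix},\qquad W=\begin{bmatrix}V&w\\ w^\top&a\end{bmatrix},\qquad U=V+4ww^\top .
$$
Let $\mathbf Q_V$ and $\mathbf Q_U$ be the centered forms in $\mathbf x'$. Then
$$
\mathbf Q_W=\mathbf Q_V+a(\mathbf x_d^2-\mathbb E[\mathbf x_d^2])+2(w^\top\mathbf x')\mathbf x_d .
$$
Apply Lemma 3 to $\mathbf x_d$ with $\mathbf x'$ fixed. Since $\mathbb E[(w^\top\mathbf x')^2]\le\|w\|_2^2$, this gives
$$
\mathbb E[e^{\mathbf Q_W}]\le e^{7a^2}\,\mathbb E\big[e^{\mathbf Q_V+4(w^\top\mathbf x')^2}\big]\le e^{7a^2+4\|w\|_2^2}\,\mathbb E[e^{\mathbf Q_U}]. \tag{7}
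$$
The upper-left block of the inequality $W^2\preceq\frac1{256}I$ reads $V^2+ww^\top\preceq\frac1{256}I$. Therefore
$$
-\tfrac1{16}I\preceq V\preceq U\preceq V+8\big(\tfrac1{256}I-V^2\big)=\tfrac1{16}I-8\big(V-\tfrac1{16}I\big)^2\preceq\tfrac1{16}I .
$$
So $\|U\|_2\le\frac1{16}$, and the induction hypothesis applies to $U$. Moreover,
$$
\|V\|_F^2=\|U\|_F^2-8w^\top Uw+16\|w\|_2^4\ge\|U\|_F^2-\tfrac12\|w\|_2^2 .
$$
The logarithm of the right side of (7) is thus at most
$$
7a^2+4\|w\|_2^2+7\|U\|_F^2\le7\big(a^2+2\|w\|_2^2+\|V\|_F^2\big)=7\|W\|_F^2 . \qquad ∎
$$

## Appendix D: Proof of Proposition 1

For real data, a large error at frequency $s$ also occurs at $-s$. We use this symmetry to replace the factor $\hat N$ in Appendix B by $\sqrt{\hat N}$.

By (5), $\underline R\preceq I$. Add to $\underline{\mathbf y}$ an independent centered Gaussian vector with covariance $I-\underline R$, and then an independent standard Gaussian imaginary part. This turns $\mathbf Y$ into a complex matrix $\mathbf Z$ whose real and imaginary entries are independent standard Gaussians. Define
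$$
\mathbf q_u(s)=u^\star\mathbf ZD(-s)AD(s)\mathbf Z^\star u-2\operatorname{Tr}(A).
$$
By unitary invariance, $\mathbf q_u(s)$ has the law of $\sum_i2\mu_i(\mathbf e_i-1)$. Here the $\mu_i$ are the eigenvalues of $A$, and the $\mathbf e_i$ are independent exponential variables with mean one. For $|r|\le\frac12$, the power series gives $-\log(1-r)-r\le(4\log2-2)r^2\le\frac45r^2$. Hence
$$
\mathbb E[e^{\lambda\mathbf q_u(s)}]=\prod_i\frac{e^{-2\lambda\mu_i}}{1-2\lambda\mu_i}\le e^{\frac{16}5g\lambda^2}\qquad\text{for }|\lambda|\le\frac1{4g}. \tag{8}
$$

The added noise is centered and independent of $\mathbf Y$. So $\mathbb E[\mathbf q_u(s)\mid\mathbf Y]$ differs from $\mathbf p_u(s)$ by a constant, and that constant is zero because both have mean zero. Also, $\mathbf M(-s)=\overline{\mathbf M(s)}$ gives $\mathbf p_{\bar u}(-s)=\mathbf p_u(s)$. Therefore
$$
2\mathbf p_u(s)=\mathbb E\big[\mathbf q_u(s)+\mathbf q_{\bar u}(-s)\mid\mathbf Y\big].
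$$
The functional $f\mapsto(\int e^{f})^{1/2}=\|e^{f/2}\|_{L^2}$ is convex. Apply Jensen's inequality, and then replace $\mathbf Z$ by $\mathbf ZD(-t)$, which has the same law. For every $t$, this gives
$$
\mathbb E\left[\Big(\int e^{2\lambda\mathbf p_u(s)}ds\Big)^{1/2}\right]\le\mathbb E\left[\Big(\int e^{\lambda\mathbf q_u(t+s)}e^{\lambda\mathbf q_{\bar u}(t-s)}ds\Big)^{1/2}\right].
$$
Average over $t$, and move this average inside the square root by concavity. By periodicity, the resulting double integral equals $\mathbf F_u\mathbf F_{\bar u}$, where $\mathbf F_u=\int e^{\lambda\mathbf q_u(s)}ds$. So, for $|\lambda|\le\frac1{4g}$, (8) gives
$$
\mathbb E\left[\Big(\int e^{2\lambda\mathbf p_u(s)}ds\Big)^{1/2}\right]\le\mathbb E\big[\sqrt{\mathbf F_u\mathbf F_{\bar u}}\big]\le\tfrac12\mathbb E[\mathbf F_u+\mathbf F_{\bar u}]\le e^{\frac{16}5g\lambda^2}. \tag{9}
$$

Finally, take $\lambda=\min\{1,\epsilon/2\}/(4g)$, so that $g\lambda\le\epsilon/8$ and $\lambda\epsilon=1/(2g\alpha(\epsilon/2))$. Use (6) with $2\lambda$ in place of $\lambda$, and take square roots. Lemma 2, Markov's inequality, and (9) for $\pm\lambda$ give
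$$
\mathbb P(\|\mathbf M\|_\infty>\epsilon)\le2\sqrt{80\hat N}\,32^{n-1}e^{-\frac9{10}\lambda\epsilon+\frac{16}5g\lambda^2}\le\sqrt{\hat N}\,32^n\exp\left(-\frac1{4g\,\alpha(\epsilon/2)}\right)\le\delta . \qquad ∎
$$
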